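# The likelihood ratio for a decreasing density without smoothness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groeneboom and Jongbloed proved that the likelihood ratio statistic for the value of a decreasing density converges to the Banerjee–Wellner law $\mathbb D$ when the density has a continuous, strictly negative derivative. We prove a finite-sample Gaussian approximation, with absolute constants, for every decreasing density. We then obtain a Berry–Esseen bound for their theorem and a necessary and sufficient condition for the statistic to be tight. We also show that the ordinary $\chi^2_1$ critical value is valid at every locally symmetric point, whatever its smoothness or flatness. The smallest critical value with this property is asymptotic to $\sqrt2\log(1/\alpha)$ as the level $\alpha$ tends to zero.

## 1. The problem and earlier results

Let $X_1,\dots,X_n$ be independent with a nonincreasing density $f$ on $(0,\infty)$. Let $F$ be the distribution function and $Q$ the quantile function. Take $t_0$ with $p=F(t_0)\in(0,1)$, and put $a=f(t_0)$. The likelihood ratio statistic at the true value is
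$$
T_n=2\log\frac{\sup_g\prod_i g(X_i)}{\sup_{g:\,g(t_0)=a}\prod_i g(X_i)},
$$
where $g$ ranges over nonincreasing densities. The numerator is attained at the Grenander estimator $\hat f_n$. The confidence interval with critical value $x$ has coverage $P(T_n\le x)$.

Groeneboom and Jongbloed [GJ, Theorem 3.1] proved that $T_n\Rightarrow\mathbb D$ if $f$ is fixed and has a continuous, strictly negative derivative near $t_0$. The law $\mathbb D$ was found by Banerjee and Wellner [BW]. In [GJ], $g$ may jump only at observations. All our theorems also hold for that version; see the remark in Section 4.

The strongest related results that I know are these.

* **Likelihood ratios.** Banerjee [Ba] obtained $\mathbb D$ in general monotone response models. In regression models, Deng, Han and Zhang [DHZ, Theorem 4] and Doss [Do] obtained limits $\mathbb D_\beta$ under power-law behaviour of order $\beta$. The critical values are simulated, and [Do] adapts over a range of $\beta$.
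* **Estimators.** Cator [Ca] found local rates without smoothness assumptions. Han and Kato [HK] proved a Berry–Esseen bound of order $n^{-1/3}$, up to logarithms, for the isotonic regression estimator. Mallick, Sarkar and Kuchibhotla [MSK] derived its limits for general convex drifts.
* **Other intervals.** The bootstrap of [CJN] adapts to flatness below a known bound. The HulC method [KBW, MSK] uses sample splitting and needs only asymptotic median unbiasedness. The use of median bias below is motivated by that work.

To my knowledge, no smoothness-free approximation, rate of convergence or tightness criterion was known for $T_n$. Nor do I know of a critical value proved valid for all $\mathbb D_\beta$, or of the tail exponent of $\mathbb D$. Domination of constrained likelihood ratios by $\chi^2_1$ is false in general [BP].

## 2. Results

Write $x^\pm=\max(\pm x,0)$. Let $W$ be two-sided Brownian motion and $\Phi$ the standard normal distribution function, with $\bar\Phi=1-\Phi$. Unless they are called fixed, $f$ and $t_0$ may depend on $n$.

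On $J=[-np,\,n(1-p)]$ define
$$
\Psi(r)=na\{Q(p+r/n)-t_0\}-r,
$$
and put $\Psi=\infty$ off $J$. This function is convex and nonnegative, with $\Psi(0)=0$. In the spirit of [Ca], define the effective sample sizes
$$
m_\pm=\sup\{r\ge0:\Psi(\pm r)\le\sqrt r\},\qquad m=\min(m_+,m_-).
$$
By convexity,
$$
\Psi(\pm r)\le r/\sqrt{m_\pm}\quad(0\le r\le m_\pm),\qquad
\Psi(\pm r)\ge r/\sqrt{m_\pm}\quad(r>m_\pm).\tag{1}
$$
If $f$ and $t_0$ are fixed and $f$ is continuous at $t_0$, then $\Psi(r)\to0$ for each $r$, so $m\to\infty$.

For a path $y$ and a drift $\psi$, put
$$
R(\lambda)=\sup_{r\ge0}\{y(r)-\lambda r-\psi(r)\},\quad
L(\lambda)=\sup_{r\le0}\{y(r)-\lambda r-\psi(r)\},\quad H=R-L.\tag{2}
$$
We use two Gaussian versions of (2).

**The finite-sample version.** Take $\psi=\Psi$, and let $y$ be the bridge
$$
B(r)=W(r)-\xi r,\qquad \xi=\{W(n(1-p))-W(-np)\}/n .
$$
Define
$$
D_n=D_++D_-,\qquad D_\pm=2\int_{\mathbb R}[\pm H(\pm\lambda)-n\lambda^-]^+\,d\lambda .
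$$

**The limiting version.** Let $\mathcal C$ be the class of convex $\psi:\mathbb R\to[0,\infty]$ that vanish at $0$, are finite near $0$ and tend to $\infty$ at $\pm\infty$. For $\psi\in\mathcal C$ take $y=W$, and define
$$
D(\psi)=D_++D_-,\qquad D_\pm=2\int_0^\infty[\pm H(\pm\lambda)]^+\,d\lambda .
$$
Section 5 verifies that $D(|\cdot|^{\beta+1})$ has the law $\mathbb D_\beta$, with $\mathbb D_1=\mathbb D$.

**Theorem 1 (approximation for every decreasing density).** There is an absolute constant $C$ with the following property. For all $n,f,t_0$ with $m\ge2$, the variables $T_n$ and $D_n$ can be coupled so that
$$
P\Big(|T_n-D_n|>C\,\frac{(\log m)^{3/2}}{\sqrt m}\Big)\le\frac Cm .
$$

This covers points of mere continuity, flat pieces, triangular arrays and points approaching the boundary.

Write $\omega_\pm(h)=|f(t_0\pm h)-f(t_0)|$.

**Corollary 2.** Suppose that $m\to\infty$, $m/n\to0$, and $\Psi(m\,\cdot)/\sqrt m\to\psi\in\mathcal C$ pointwise. Then $T_n\Rightarrow D(\psi)$. In particular, if $f,t_0$ are fixed and $\omega_\pm(h)\sim ch^\beta$ as $h\downarrow0$, with $c,\beta>0$, then $T_n\Rightarrow\mathbb D_\beta$.

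The case $\beta=1$ contains the theorem of [GJ] and needs a derivative only at $t_0$.

**Theorem 3 (Berry–Esseen bound).** Let $f,t_0$ be fixed, with $f(t)=a-b(t-t_0)+O((t-t_0)^2)$ and $b>0$. Then
$$
\sup_x|P(T_n\le x)-P(\mathbb D\le x)|=O\big(n^{-1/3}(\log n)^{7/3}\big).
$$

Call a fixed pair $(f,t_0)$ *locally symmetric* if $f$ is continuous at $t_0$, $\omega_\pm(h)>0$ for small $h>0$, and $\omega_+(h)/\omega_-(h)\to1$ as $h\downarrow0$. This holds whenever $f$ has a nonzero derivative of some order at $t_0$. It also allows arbitrarily rough, infinitely flat and non-power-law behaviour.

**Theorem 4 (one critical value for all smoothness levels).**

(a) Suppose $m\to\infty$ and $P(\hat f_n(t_0)\le a)\to q\in(0,1)$. Then, with $\mathcal N$ standard normal,
$$
\limsup_n P(T_n>x)\le P\big((\mathcal N+\Phi^{-1}(q))^2>x\big),\qquad x>0 .
$$

(b) There is an absolute constant $C$ such that, for every even $\psi\in\mathcal C$ and every $x>0$,
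$$
P(D(\psi)>x)\le\min\big\{P(\chi^2_1>x),\ 2\bar\Phi(2^{1/4}\sqrt x-C)\big\}.
$$
The same bound holds for $\limsup_nP(T_n>x)$ at every locally symmetric pair.

(c) For each $\beta>0$, $\lim_{x\to\infty}x^{-1}\log P(\mathbb D_\beta>x)=-\kappa_\beta/2$, where $\kappa_\beta>1$ solves
$$
\Big(\frac{\kappa-1}2\Big)^{1+1/\beta}(\kappa+1)=\frac{\beta}{2\beta+1}.
$$
The root $\kappa_\beta$ is strictly decreasing in $\beta$, with $\kappa_1=1.702\ldots$ and $\kappa_\beta\to\sqrt2$ as $\beta\to\infty$.

(d) Let $c^*(\alpha)$ be the infimum of all $x$ such that $\limsup_nP(T_n>x)\le\alpha$ at every locally symmetric pair. Then
$$
c^*(\alpha)\le\chi^2_{1,1-\alpha},\qquad c^*(\alpha)\sim\sqrt2\,\log(1/\alpha)\quad(\alpha\downarrow0).
$$

By (c), for each $\beta>1$ the critical values of [GJ] undercover at all sufficiently small $\alpha$. By (b), the $\chi_1^2$ values are asymptotically valid for every $\beta$, in any model where $\mathbb D_\beta$ is the limit.

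Some balance between the two sides of $t_0$ is necessary, and the next theorem says exactly how much.

**Theorem 5 (tightness criterion).** Suppose $m\to\infty$ and $p\in[\eta,1-\eta]$ for a fixed $\eta>0$. Put $\Delta=\frac12|\log(m_+/m_-)|$. On a suitable probability space,
$$
T_n=\sum_{i=1}^{\mathcal P}\chi_i+O_P(1),
$$
where $\mathcal P$ is Poisson with mean $\Delta$, the $\chi_i$ are $\chi_1^2$ variables, and all are independent. Hence $T_n$ is tight if and only if $\Delta$ is bounded. If $\Delta\to\infty$, then
$$
(T_n-\Delta)/\sqrt{3\Delta}\Rightarrow N(0,1).
$$

For example, if $\omega_\pm(h)\asymp h^{\beta_\pm}$, then $m_\pm\asymp n^{2\beta_\pm/(2\beta_\pm+1)}$. Linear behaviour on one side and quadratic behaviour on the other gives $T_n/\log n\to1/15$ in probability.

The choice $\omega_+(h)=e^{-1/h^2}$, $\omega_-(h)=e^{-1/h}$ gives $\Delta\sim\frac14\log\log n$. So there is a strictly decreasing $C^\infty$ density for which every fixed critical value has limiting coverage zero at $t_0$.

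I do not claim that the rates in Theorems 1 and 3 are optimal, and I do not determine $c^*(\alpha)$ at fixed $\alpha$.

### Published tools

Besides standard facts on Brownian motion and convex duality, we use the following four results.

**(T1) Local strong approximation [MZ].** The uniform empirical distribution function $\mathbb G_n$ can be coupled with a Brownian bridge $\mathbb B$ so that, for all $1\le d\le n$ and $x>0$,
$$
P\Big(\sup_{s\le d/n}|n(\mathbb G_n(s)-s)-\sqrt n\,\mathbb B(s)|>C\log d+x\Big)\le Ce^{-cx}.
$$
The same bound holds for the supremum over $s\ge1-d/n$. The constants are absolute.

**(T2) Gaussian isoperimetry (Borell [Bo]; also Sudakov and Tsirelson).** For a centred Gaussian measure, the enlargement of a Borel set $A$ by the Cameron–Martin ball of radius $z$ has measure at least $\Phi(\Phi^{-1}(P(A))+z)$.

**(T3) Schilder's theorem [DS, §1.3].** Let $\mathcal E$ be the space of continuous paths with $w(0)=0$ and $w(s)=o(|s|)$ at infinity, normed by $\sup|w(s)|/(1+|s|)$. Then $W/\sqrt x$ satisfies a large deviation principle in $\mathcal E$, with speed $x$ and rate function $\frac12\|w'\|^2$. Here $\|\cdot\|$ is the $L^2$ norm.

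**(T4) Brownian concave majorant [Gr].** Let $y_i$ and $l_i$ be the slopes and lengths of the faces of the concave majorant of $W$ on $[0,\infty)$. The pairs $(y_i,l_i)$ form a Poisson process on $(0,\infty)^2$ with intensity $l^{-1/2}\Phi'(y\sqrt l)\,dy\,dl$. Equivalently, the slopes have intensity $dy/y$, and the marks $l_iy_i^2$ are independent $\chi^2_1$ variables.

## 3. An exact formula

Let $\mathbb F_n$ be the empirical distribution function, and put
$$
Z(r)=n\{\mathbb F_n(Q(p+r/n))-\mathbb F_n(t_0)\}-r,\qquad r\in J .
$$
For $\lambda<1$, let $H_n(\lambda)$ be the value of $H(\lambda)$ in (2) with $y=(1-\lambda)Z$ and $\psi=\Psi$.

**Lemma 6.** Almost surely $T_n=T_++T_-$, where
$$
T_+=2\int_{-\infty}^1\frac{[H_n(\lambda)-n\lambda^-]^+}{(1-\lambda)^2}\,d\lambda,\qquad
T_-=2\int_{-\infty}^1\frac{[-H_n(\lambda)-n\lambda^+]^+}{(1-\lambda)^2}\,d\lambda .
$$
The function $H_n$ is nonincreasing, and $H_n(\lambda)+n\lambda$ is nondecreasing. Moreover, $T_+>0$ implies $\hat f_n(t_0)>a$, and $T_->0$ implies $\hat f_n(t_0)<a$.

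*Proof.* Put $u=1/(1-\lambda)$ and $\Gamma_u(t)=n\{\mathbb F_n(t)/u-at\}$ for $t\ge0$. At $t=Q(p+r/n)$,
$$
\Gamma_u(t)-\Gamma_u(t_0)=(1-\lambda)Z(r)-\lambda r-\Psi(r).
$$
Therefore
$$
H_n(\lambda)=\max_{t\ge t_0}\Gamma_u(t)-\max_{t\le t_0}\Gamma_u(t).
$$
This is a max-min of affine functions of $\lambda$ with slopes in $[-n,0]$. Continuity and both monotonicity statements follow.

For a nonincreasing integrable $g\ge0$, put $\mathcal L(g)=\sum_i\log g(X_i)-n\int g$. By scaling, its maximizer has integral one, so it is $\hat f_n$.

We may take $g$ left-continuous and write $\{g\ge au\}=(0,t_g(u)]$. Almost surely no observation equals $t_0$. The constraint $g(t_0)=\nu a$ may therefore be read as
$$
t_g(u)\ge t_0\quad(u\le\nu),\qquad t_g(u)\le t_0\quad(u>\nu).
$$
For functions that are positive at the observations, the layer-cake formula gives
$$
\mathcal L(g_1)-\mathcal L(g_2)=\int_0^\infty\{\Gamma_u(t_{g_1}(u))-\Gamma_u(t_{g_2}(u))\}\,du .
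$$
The largest maximizer of $\Gamma_u$, with or without the constraint, is nonincreasing in $u$. So we can maximize level by level. Evaluating $H_n$ at $\lambda=1-1/u$, we obtain
$$
\Pi(\nu):=\max\mathcal L-\max_{g(t_0)=\nu a}\mathcal L=\int_0^\nu H_n^-\,du+\int_\nu^\infty H_n^+\,du .
$$

In the restricted likelihood problem, we can replace $\int g=1$ by $\int g\le1$. Indeed, missing mass can be added by passing to $\max(g,a1_{(0,s]})$ for a suitable $s$. This is a concave program, and Slater's condition holds because $at_0\le p<1$. Lagrange duality with multiplier $n\nu$, followed by the substitution $g\mapsto\nu g$, gives
$$
T_n/2=\sup_{\nu>0}K(\nu),\qquad K(\nu)=\Pi(\nu)-n(\nu-1-\log\nu).
$$
Since $K'(u)=-(H_n(\lambda)+n\lambda)$ is nonincreasing,
$$
\sup K=\Pi(1)+\int_0^1(H_n+n\lambda)^+du+\int_1^\infty(H_n+n\lambda)^-du .
$$
Substituting $du=(1-\lambda)^{-2}d\lambda$ proves the formula.

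If $T_+>0$, monotonicity gives $H_n(0)>0$. For $u$ slightly above $1$, the maximizers of $\Gamma_u$ then lie to the right of $t_0$. Hence $\hat f_n(t_0)>a$. The argument for $T_-$ is the same. ∎

The function $H$ that defines $D_n$ has the same two monotonicity properties, because $J$ has length $n$.

## 4. Proof of Theorem 1

We prove the bound separately for $T_+-D_+$ and $T_--D_-$. All constants in this section are absolute. By increasing $C$, we may assume that $m$ is large.

**Step 1: coupling.** Apply (T1) to the uniform variables $(F(X_i)-p)\bmod1$. With $s=(r/n)\bmod1$ we have $Z(r)=n(\mathbb G_n(s)-s)$, and $B(r)=\sqrt n\,\mathbb B(s)$ has the required law.

Let $d=d(r)=\min(|r|,n-|r|)$. Apply (T1) and the Gaussian maximal inequality on each set $\{d(r)\le2^j\}$, allowing failure probability $C(m+2^j)^{-2}$. Outside an event of probability $C/m$, we get for all $r\in J$
$$
|Z(r)-B(r)|\le C\log(m+d),\qquad |B(r)|\le C\sqrt{(1+d)\log(m+d)}.\tag{3}
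$$
We work on the event (3).

Put $\ell_\lambda=\log(m+\lambda^{-2})$. For every $\epsilon>0$,
$$
\log(m+d)\le\ell_{\epsilon\lambda}+\epsilon^2\lambda^2d .
$$
With a small fixed $\epsilon$, the arithmetic–geometric mean inequality gives $|B|\le\frac14|\lambda|d+C\ell_\lambda/|\lambda|$ for $0<|\lambda|\le1$. Hence there is $c_0>0$ such that, for $0<|\lambda|\le c_0$,
$$
|(1-\lambda)Z-B|\le C_1(\ell_\lambda+\lambda^2d),\tag{4}
$$
$$
|y|\le\tfrac12|\lambda|d+C_2\ell_\lambda/|\lambda|\qquad\text{for both }y=B\text{ and }y=(1-\lambda)Z.\tag{5}
$$
We take $C_2\ge1$.

**Step 2: localization.** Put $G=H-n\lambda^-$ and $G_n=H_n-n\lambda^-$. Both are nondecreasing for $\lambda<0$ and nonincreasing for $\lambda>0$. We claim that
$$
\max(G,G_n)(\lambda)\le C_3\ell_\lambda/|\lambda|-m|\lambda|/4,\qquad0<|\lambda|\le c_0 .\tag{6}
$$

Let $y$ be either path in (5). For $\lambda>0$, (5) gives $R(\lambda)\le C_2\ell_\lambda/\lambda$. Taking $r=-m$ gives
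$$
L(\lambda)\ge m\lambda/2-C_2\ell_\lambda/\lambda-\sqrt m .
$$
Since $\sqrt m\le1/\lambda+m\lambda/4$, (6) follows for $\lambda>0$.

For $\lambda<0$, the corresponding function $G$ or $G_n$ equals
$$
\sup_{r\ge0}\{y(r)-|\lambda|(n-r)-\Psi(r)\}-\sup_{r\le0}\{y(r)-|\lambda||r|-\Psi(r)\}.\tag{7}
$$
The second supremum is nonnegative. In the first, $n-r\ge\max(d(r),m)$. So (5) gives (6) again.

Let $\Lambda=A\sqrt{(\log m)/m}$ with $A$ a large constant. By (6) and monotonicity, both $G$ and $G_n$ are at most $-\sqrt m$ for $|\lambda|\ge\Lambda/2$. Put
$$
\varepsilon_m=\int_{-\Lambda}^{\Lambda}\ell_\lambda\,d\lambda\le C(\log m)^{3/2}/\sqrt m .
$$
By (6), both $|\lambda|G^+$ and $|\lambda|G_n^+$ are at most $C_3\ell_\lambda$. Thus a weight $1+O(|\lambda|)$ can be removed from an integral of $G^+$ or $G_n^+$ at cost $O(\varepsilon_m)$. In particular,
$$
T_+=2\int G_n^+\,d\lambda+O(\varepsilon_m).
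$$

**Step 3: comparison.** Let $-\Lambda\le\lambda<0$. By (5), terms with $\lambda^2d(r)>2C_2\ell_\lambda$ are negative in both suprema of (7). Deleting them changes neither the second supremum nor the positive part of (7). Applying (4) to the remaining terms gives
$$
|G_n^+(\lambda)-G^+(\lambda)|\le C\ell_\lambda .
$$

For $0<\lambda\le\Lambda$, (4) and $d(r)\le|r|$ give
$$
H(\lambda+C_1\lambda^2)-2C_1\ell_\lambda\le H_n(\lambda)\le H(\lambda-C_1\lambda^2)+2C_1\ell_\lambda .
$$
Take positive parts, integrate over $(0,\Lambda)$, and substitute $\mu=\lambda\pm C_1\lambda^2$. The new range contains $(0,\Lambda/2)$, and the Jacobian $1+O(\mu)$ can be removed by Step 2. Together, the two ranges of $\lambda$ give $|T_+-D_+|\le C\varepsilon_m$.

Replacing $(r,\lambda)$ by $(-r,-\lambda)$ exchanges $R$ and $L$ and preserves the bounds (4) and (5). The same argument therefore gives $|T_--D_-|\le C\varepsilon_m$. ∎

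**Remark (the version in [GJ]).** Let $X^*$ be the first observation after $t_0$. By (1), outside an event of probability $O(1/m)$ we have $na(X^*-t_0)\le2\log m$, and some observation precedes $t_0$. Then $aX^*<1$, which gives Slater's condition, and missing mass can be added to the first step of $g$.

So the formula and monotonicity statements of Lemma 6 hold for that version, with $\max_{t\ge t_0}$ replaced by $\max_{t\ge X^*}$. This lowers $H_n$ by at most $2\log m$. By Step 2, it changes $T_\pm$ by $O(\Lambda\log m)$. The change in $H_n$ is also absorbed in (9) below. Hence all our theorems apply to that version.

## 5. Proof of Corollary 2

**Convergence.** By Brownian scaling, replacing $(J,n,\Psi)$ by $(J/c,\,n/c,\,\Psi(c\,\cdot)/\sqrt c)$ preserves the law of $D_n$. The same scaling of $\psi$ preserves the law of $D(\psi)$.

Take $c=m$, and write $N=n/m$ and $\psi_n=\Psi(m\,\cdot)/\sqrt m$. Using one Brownian motion for all $n$, the path becomes $W(s)-\xi_ns$, where $\xi_n\to0$ almost surely. Let $R^{(n)}$ and $L^{(n)}$ be the corresponding suprema, and let $R$ and $L$ be those for $(W,\psi)$.

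Fixing $s$ shows that $\liminf R^{(n)}(\lambda)\ge R(\lambda)$. Let $\sigma=\lim_{s\to\infty}\psi(s)/s\in(0,\infty]$.

* If $\lambda<-\sigma$, then $R(\lambda)=\infty$, so convergence follows.
* If $\lambda>-\sigma$, convexity gives $\sigma'>-\lambda$ and $s_0$ such that $\psi_n(s)\ge\sigma's$ for $s\ge s_0$ and large $n$. Near-maximizers therefore stay bounded. If $s_n\to s>0$, monotonicity gives $\liminf\psi_n(s_n)\ge\psi(s-)$. For $s=0$ use $\psi_n\ge0$. Hence $\limsup R^{(n)}(\lambda)\le R(\lambda)$.

Thus $R^{(n)}\to R$ except at one point at most, and likewise $L^{(n)}\to L$.

For $\lambda\ge0$ we have $R^{(n)}(\lambda)\le R^{(n)}(0)=O(1)$. Taking $s=-1$ gives $L^{(n)}(\lambda)\ge\lambda-O(1)$. Dominated convergence therefore applies to the part of $D_+$ with $\lambda>0$.

For the other part, fix $0<\epsilon<\sigma$. On $[-\epsilon,0]$ we have $G(\lambda)\le R^{(n)}(-\epsilon)-N|\lambda|$. This is eventually negative at $-\epsilon$, so by monotonicity the range $\lambda<0$ contributes $O(1/N)$. The argument for $D_-$ is symmetric, and Theorem 1 gives $T_n\Rightarrow D(\psi)$.

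**Fixed densities.** For fixed $f$ continuous at $t_0$, write $\Psi(r)=n\Theta(r/n)$. The definition of $\Psi$ gives
$$
\Theta(F(t_0\pm h)-p)=\Omega_\pm(h):=\int_0^h\omega_\pm,\qquad |F(t_0\pm h)-p|\sim ah .\tag{8}
$$
If $\omega_\pm>0$, then $\Theta$ is positive away from $0$. Hence $m_\pm/n\to0$, and $\Psi(\pm m_\pm)=\sqrt{m_\pm}$ for large $n$. If $\omega_\pm\sim ch^\beta$, then $\Theta(y)\sim c'|y|^{\beta+1}$, so $\psi_n(s)\to|s|^{\beta+1}$.

**Identification of the limit.** The usual definition is $\mathbb D_\beta=\int(S^2-S_0^2)$. Here $S$ is the slope of the concave majorant of $W-|\cdot|^{\beta+1}$. To obtain $S_0$, one takes the majorant separately on each half-line, then truncates its slope below at $0$ on the left and above at $0$ on the right.

For almost every $\lambda>0$, the sets $\{S>\lambda\}$ and $\{S_0>\lambda\}$ are half-lines ending at $\tau(\lambda)$ and $\tau_L(\lambda)$. These are the maximizers of $W(r)-\lambda r-|r|^{\beta+1}$ on $\mathbb R$ and on $(-\infty,0]$, respectively. The function $H^+=\max(R,L)-L$ has derivative $\tau_L-\tau$. The layer-cake formula and integration by parts give
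$$
\int\{(S^+)^2-(S_0^+)^2\}=\int_0^\infty2\lambda(\tau-\tau_L)\,d\lambda=2\int_0^\infty H^+\,d\lambda=D_+ .
$$
The negative parts give $D_-$ in the same way. ∎

## 6. Proof of Theorem 3

By (8), $\Theta(y)=\gamma y^2+O(|y|^3)$ with $\gamma=b/(2a^2)$. Put
$$
\ell=\log n,\qquad\Lambda=A(\ell/n)^{1/3},\qquad\rho=4n\Lambda/\gamma,
$$
where $A$ is a large constant depending on $\gamma$. Both $\Lambda^2\rho$ and $\rho^3/n^2$ are $O(\ell)$. Let $H_*$ be given by (2) with $y=W$ and $\psi(r)=\gamma r^2/n$. In this section $D_\pm$ refer to $H_*$, so $D_++D_-$ has the law $\mathbb D$.

**Step 1: comparison of $H_n$ and $H_*$.** On $[-\rho,\rho]$, each of $B$ and $W$ is determined by its total increment and an independent Brownian bridge. The bridges have the same law. The increments are centred normal, with variances $2\rho(1-2\rho/n)$ and $2\rho$. We may therefore couple $W$ with $B$ so that they agree on $[-\rho,\rho]$, except with probability $O(\rho/n)=O(\Lambda)$.

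Since $m\asymp n^{2/3}$, we may also assume (3). Applying (5) at $-\Lambda$ gives
$$
|y(r)|\le\tfrac12\Lambda|r|+C_2\ell/\Lambda
$$
for $y=B$ and for all $y=(1-\lambda)Z$ with $|\lambda|\le\Lambda$. The exponential martingale inequality gives the same bound for $W$, except with probability $4/n$. Steps 1 and 2 take place on the intersection of these events, which has probability $1-O(\Lambda)$.

Both drifts are at least $3\Lambda|r|$ when $|r|\ge\rho$. For large $A$ and $|\lambda|\le\Lambda$, all the suprema can therefore be restricted to $[-\rho,\rho]$. On that interval the paths differ by $O(\ell+\Lambda^2\rho)$, and the drifts differ by $O(\rho^3/n^2)$. Hence
$$
|H_n-H_*|\le C_4\ell\quad\text{on }[-\Lambda,\Lambda].\tag{9}
$$
The restriction to $[-\rho,\rho]$ also shows that $H_*$ is $2\rho$-Lipschitz on $[-\Lambda,\Lambda]$. For large $A$, the bound on $W$ gives
$$
H_*(\Lambda)\le2C_2\ell/\Lambda-\sup_{s\ge0}\{\Lambda s/2-\gamma s^2/n\}\le-\ell/\Lambda .
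$$
Similarly $H_*(-\Lambda)\ge\ell/\Lambda$. It follows that $|H_*|\le4\rho\Lambda$ on $[-\Lambda,\Lambda]$.

**Step 2: a sandwich.** Put $I(c)=2\int_0^\Lambda[H_*+c]^+d\lambda$, so that $I(0)=D_+$. We show that, for a deterministic $\delta\asymp\ell$,
$$
I(-\delta)\le T_+\le I(\delta).\tag{10}
$$

We have $H_n(\Lambda)<0$. Also $|(1-\lambda)^{-2}H_n-H_*|\le C_5\ell$ on $[0,\Lambda]$, for some $C_5\ge C_4$. So the part of $T_+$ with $\lambda>0$ lies between $I(-C_5\ell)$ and $I(C_5\ell)$.

Put $z=[H_*(0)+C_5\ell]^+$. Since $H_*(\Lambda)+C_5\ell<0$, we have $z\le2\rho\Lambda$. On $[-\Lambda,0]$ we have $G_n(\lambda)\le z-n|\lambda|/2$, which is negative at $-\Lambda$. So the part of $T_+$ with $\lambda<0$ is at most $2z^2/n$.

If $z>0$, then $H_*+C_5\ell\ge0$ on $[0,z/(2\rho)]$. With $c=4\rho^2\Lambda/n=O(\ell)$, this gives
$$
I(C_5\ell+c)-I(C_5\ell)\ge cz/\rho\ge2z^2/n .
$$
This proves (10).

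**Step 3: adding $\delta$ barely changes the law.** Let $\sigma$ be the first positive time at which $W=-\delta/2$, and let $M=\max_{[0,\sigma]}W$. Define
$$
\widetilde W=W\ \text{ on }(-\infty,0],\qquad \widetilde W=-W\ \text{ on }[0,\sigma],\qquad \widetilde W=W+\delta\ \text{ on }[\sigma,\infty).
$$
This is again a two-sided Brownian motion, and $\widetilde W\le W+\delta$ on $[0,\sigma]$. Suppose that
$$
\sup_{r\ge\sigma}\{W(r)-\Lambda r-\gamma r^2/n\}>M.\tag{11}
$$
Then, for every $\lambda\in[0,\Lambda]$, the right-hand supremum in $H_*(\lambda)$ is attained after $\sigma$. So the function built from $\widetilde W$ equals $H_*+\delta$ throughout $[0,\Lambda]$.

Put $\epsilon=\Lambda\delta$. For large $n$ and $0\le r\le2\Lambda^{-2}$, we have $\gamma r^2/n\le\Lambda r$. On $\{\sigma\le\Lambda^{-2}\}$, the left side of (11) is therefore at least
$$
-\delta/2-2\Lambda\sigma+V/\Lambda ,
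$$
where $V$ is independent of $(\sigma,M)$ and distributed as $\sup_{0\le s\le1}\{W(s)-2s\}$. Standard hitting formulas give
$$
P(V\le v)\le Cv,\qquad P(\Lambda M>v)\le\epsilon/v,\qquad P(\Lambda^2\sigma>v)\le\epsilon/\sqrt v .
$$
Thus (11) fails with probability at most
$$
C\,E\min(1,\epsilon+\Lambda M+\Lambda^2\sigma)\le C\epsilon\log(1/\epsilon)=O(n^{-1/3}\ell^{7/3}).
$$

The laws of $I(-\delta)$, $I(0)$ and $I(\delta)$ are therefore within this order in total variation. By (10), the distribution functions of $T_+$ and $D_+$ differ uniformly by at most the same order. The symmetric argument applies to $T_-$ and $D_-$.

At most one of $T_\pm$ is nonzero, and likewise for $D_\pm$. Adding the two tail probabilities completes the proof. ∎

## 7. Proof of Theorem 4

In this section $H_y$ and $D_\pm(y)$ show the dependence on the path. A Cameron–Martin path $k$ satisfies $k(0)=0$ and has norm $\|k'\|$. For the bridge it also satisfies $\int_Jk'=0$.

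### 7.1 The chi-square bounds

**Lemma 7.** In both Gaussian versions, $\sqrt{D_\pm(y+k)}\le\sqrt{D_\pm(y)}+\|k'\|$.

*Proof.* For $s\le0\le r$ we have $k(r)-k(s)-\mu(r-s)\le\int(k'-\mu)^+$. Hence, for $0<\theta<1$,
$$
H_{y+k}(\lambda)\le H_y(\theta\lambda)+\int(k'-(1-\theta)\lambda)^+ .
$$
In the bridge case put $e(\mu)=\int_J(k'-\mu)^+-n\mu^-$. Because $\int_Jk'=0$, this equals $\int_J(\mu-k')^+$ for $\mu<0$. So $e\ge0$ and $2\int_{\mathbb R}e=\|k'\|^2$.

Subtract $n\lambda^-$ in the last display, take positive parts and integrate. This gives
$$
D_+(y+k)\le\frac{D_+(y)}{\theta}+\frac{\|k'\|^2}{1-\theta}.
$$
In the limiting version only $\lambda>0$ occurs, and the same inequality follows. Minimizing over $\theta$ proves the claim for $D_+$. The claim for $D_-$ is symmetric. ∎

By Lemma 7 and (T2), for $\epsilon,z\ge0$,
$$
P(\sqrt{D_\pm}>\sqrt\epsilon+z)\le\bar\Phi\big(\Phi^{-1}(P(D_\pm\le\epsilon))+z\big).\tag{12}
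$$

Under the assumptions of (a), Lemma 6 and Section 4 give a sequence $\epsilon\to0$ with
$$
P(D_+\le\epsilon)\ge q-o(1),\qquad P(D_-\le\epsilon)\ge1-q-o(1).
$$
By (12) and Theorem 1,
$$
\limsup_n P(T_n>x)\le\bar\Phi(\sqrt x+\Phi^{-1}(q))+\bar\Phi(\sqrt x-\Phi^{-1}(q)).
$$
This proves (a).

If $\psi\in\mathcal C$ is even, then $H(0)$ has a symmetric law, so $P(D_\pm=0)\ge1/2$. Taking $\epsilon=0$ in (12) gives $P(D(\psi)>x)\le2\bar\Phi(\sqrt x)$. This is the first bound in (b).

### 7.2 A variational inequality

**Lemma 8.** Let $\psi(\pm s)=\int_0^s\phi_\pm$, where $\phi_\pm:[0,\infty)\to[0,\infty]$ are nondecreasing and tend to infinity. For $\kappa>1$, $\mu>0$ and every Cameron–Martin path $k$,
$$
2\int_0^\mu H_k\,d\lambda\le\frac{\|k'\|^2}{\kappa}
+\int_0^\infty\Big\{[(\kappa-1)\mu^2-2\mu\phi_+]^+-\frac{((\mu-\phi_-)^+)^2}{\kappa+1}\Big\}ds .\tag{13}
$$
Equality holds for a suitable $k$.

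*Proof.* On the right half-line, $R(\lambda)\le\int_0^\infty(k'-\phi_+-\lambda)^+ds$. We use
$$
2\int_0^\mu(z-\lambda)^+d\lambda=\max_{0\le g\le\mu}(2gz-g^2),\qquad 2gk'\le k'^2/\kappa+\kappa g^2 .
$$
The convex function $(\kappa-1)g^2-2g\phi_+$ is maximized at $g=0$ or $g=\mu$. Therefore
$$
2\int_0^\mu R\,d\lambda\le\int_0^\infty\big\{k'^2/\kappa+[(\kappa-1)\mu^2-2\mu\phi_+]^+\big\}ds .
$$
Take $k'=\kappa\mu\,1\{2\phi_+<(\kappa-1)\mu\}$. Then $k'-\phi_+$ is nonincreasing, and every step is an equality.

On the left half-line put $z(s)=k'(-s)+\phi_-(s)$, so that $L(\lambda)=\sup_{t\ge0}\int_0^t(\lambda-z)\,ds$. Let $g=(\mu-\phi_-)^+/(\kappa+1)$. For $0<\lambda<\mu$, the set $\{g>\mu-\lambda\}$ is a bounded initial interval. Using it as a candidate in the supremum gives
$$
2\int_0^\mu L\,d\lambda\ge\int_{\{g>0\}}(2g\mu-g^2-2gz)\,ds
\ge\int_0^\infty\big\{(\kappa+1)g^2-k'(-s)^2/\kappa\big\}ds .
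$$
Take $k'(-s)=\kappa g(s)$. Then $\{z<\lambda\}=\{g>\mu-\lambda\}$, and both steps are equalities. Subtracting the two bounds proves the lemma. ∎

### 7.3 Completion of (b)

Let $\psi\in\mathcal C$ be even. Replacing $\psi$ by its lower semicontinuous version does not change (2). After Brownian scaling we may assume, as in (1), that $\psi(1)\le1$ and $\psi(s)\ge|s|-1$.

Let $A_0=\{w\in\mathcal E:|w(s)|\le(1+|s|)/3\text{ for all }s\}$. This centred ball has positive Wiener measure. We claim that
$$
\sqrt{D_+(w+k)}\le2^{-1/4}\|k'\|+5,\qquad w\in A_0 .\tag{14}
$$
It suffices to prove this when $\psi=\infty$ outside some $[-S,S]$. The general case then follows from Fatou's lemma as $S\to\infty$.

For $w\in A_0$ we have $|w|\le1+\psi/3$. Hence $H_{w+k}\le2+\widetilde H_k$, where $\widetilde H$ uses the drift $\frac23\psi$ on the right and $\frac43\psi$ on the left. For that drift, $\phi_-=2\phi_+$.

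Apply (13) with $\kappa=\sqrt2$. Then $c:=\kappa-1=1/(\kappa+1)<1/2$, and
$$
[c\mu^2-\mu\phi_-]^+\le c\,((\mu-\phi_-)^+)^2 .
$$
So the last integral in (13) is nonpositive, and
$$
2\int_0^\mu H_{w+k}\,d\lambda\le\|k'\|^2/\sqrt2+4\mu .
$$
For the path $w+k$ we also have $R(\lambda)\le1+\|k'\|^2/(4\lambda)$ and $L(\lambda)\ge\lambda-\|k'\|-2$. Thus $H_{w+k}$ is negative at $\lambda=2\|k'\|+4$. Since it is nonincreasing,
$$
D_+(w+k)\le\|k'\|^2/\sqrt2+8\|k'\|+16 .
$$
This implies (14). By (T2) and symmetry, (14) gives the second bound in (b).

Now let $(f,t_0)$ be locally symmetric. Then $m\to\infty$ and $m/n\to0$. The functions $\Omega_\pm$ in (8) are convex, vanish at $0$ and satisfy $\Omega_+\sim\Omega_-$. It follows that, for each $c>1$, $\Theta(y)\le\Theta(-cy)$ for all small $|y|$.

By Helly's theorem, every subsequence of $\psi_n=\Psi(m\,\cdot)/\sqrt m$ has a further subsequence converging pointwise to a convex $\psi$. By (1) and the preceding inequality,
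$$
\psi\le1\text{ on }[-1,1],\qquad \max(\psi(s),\psi(-s))\ge s\ \ (s>1),\qquad \psi(s)\le\psi(-cs)\ \ (c>1).
$$
So $\psi\in\mathcal C$, and its lower semicontinuous version is even. Corollary 2 gives $T_n\Rightarrow D(\psi)$ along that subsequence. The bound in (b) is continuous in $x$, so it passes to $\limsup_nP(T_n>x)$.

### 7.4 Parts (c) and (d)

By scaling, take $\psi(s)=|s|^{\beta+1}/(\beta+1)$. On bounded subsets of $\mathcal E$, the relevant values of $\lambda$ and all the maximizers stay in fixed compact sets. So $D_+$ is continuous on $\mathcal E$.

The map $w\mapsto c^{\beta+1}w(\cdot/c)$ multiplies both $D_+(w)$ and $\|w'\|^2$ by $c^{2\beta+1}$. It sends $W$ to a process distributed as $c^{\beta+1/2}W$. Hence $D_+(W)/x$ has the law of $D_+(W/\sqrt x)$.

The same homogeneity shows that the rate function has equal infima on $\{D_+>1\}$ and $\{D_+\ge1\}$. By (T3),
$$
\lim_{x\to\infty}\frac1x\log P(D_+>x)=-\frac12\inf_{k:\,D_+(k)>0}\frac{\|k'\|^2}{D_+(k)} .
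$$
With $\phi_\pm(s)=s^\beta$, the last integral in (13) equals
$$
\mu^{2+1/\beta}\,\frac{2\beta}{\beta+1}\Big[\Big(\frac{\kappa-1}2\Big)^{1+1/\beta}-\frac{\beta}{(2\beta+1)(\kappa+1)}\Big].
$$
It vanishes at $\kappa=\kappa_\beta$. Since $D_+(k)=\sup_{\mu\ge0}2\int_0^\mu H_k$, Lemma 8 gives $D_+(k)\le\|k'\|^2/\kappa_\beta$, with equality for a nonzero $k$. As $P(\mathbb D_\beta>x)=2P(D_+>x)$, this proves the limit in (c).

Put $t=1/\beta$. The equation for $\kappa_\beta$ becomes
$$
(1+t)\log\frac{\kappa-1}2+\log\{(\kappa+1)(2+t)\}=0 .
$$
The left side increases in $\kappa$. At a root, $\log\frac{\kappa-1}2<-1/(1+t)$. So its $t$-derivative, $\log\frac{\kappa-1}2+1/(2+t)$, is negative there. Hence the root increases with $t$. At $t=0$ it equals $\sqrt2$. This completes (c).

Part (b) gives $c^*(\alpha)\le\chi^2_{1,1-\alpha}$ and $c^*(\alpha)\le(\sqrt2+o(1))\log(1/\alpha)$. Corollary 2 and (c) give
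$$
\liminf_{\alpha\downarrow0}\frac{c^*(\alpha)}{\log(1/\alpha)}\ge\frac2{\kappa_\beta}\qquad\text{for every }\beta .
$$
Letting $\beta\to\infty$ proves (d). ∎

## 8. Proof of Theorem 5

By Theorem 1 it suffices to treat $D_n$. By reflection, assume that
$$
u:=m_+^{-1/2}\le v:=m_-^{-1/2}.
$$
Note that $u\ge n^{-1/2}$.

**Step 1: reduction to $R$.** The crossing formula for the Brownian bridge gives, on either side of $0$ and for $\lambda,x>0$,
$$
P\big(\sup_r\{B(r)-\lambda|r|\}>x\big)\le e^{-2\lambda x}.
$$
By (1), $\Psi(r)\ge ur-1/u$ and $\Psi(-r)\ge vr-1/v$ for $r\ge0$. Therefore
$$
R(0)=O_P(1/u),\qquad R(v/2)+L(v/2)=O_P(1/v).\tag{15}
$$
Evaluating at $r=\mp m$ shows that $L(Kv)$ and $R(-Kv)$ are both at least $(K-O_P(1))/v$. Recall that $R$ decreases and $L$ increases. So for a large constant $K$, with probability arbitrarily close to one,
$$
H(Kv)<0<H(-Kv).
$$

For $\lambda<0$ we have $H(\lambda)-n|\lambda|\le R(0)-\eta n|\lambda|$. This range contributes at most $R(0)^2/(\eta n)=O_P(1)$ to $D_+$. The corresponding part of $D_-$ is bounded in the same way. The rest of $D_-$ is at most $2KvL(0)=O_P(1)$.

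On $[v/2,Kv]$ we have $H^+\le R\le R(v/2)$. On $[0,v/2]$ we have $0\le R-H^+\le L(v/2)$. By (15),
$$
D_n=2\int_0^vR(\lambda)\,d\lambda+O_P(1).
$$

**Step 2: removing the drift.** Put $R_0(\lambda)=\sup_{r\ge0}\{W(r)-\lambda r\}$, which has mean $1/(2\lambda)$. For large $K$, with probability arbitrarily close to one,
$$
|\xi|+u\le Ku,\qquad\sup_{r\ge m_+}W(r)/r\le Ku .
$$
Since $0\le\Psi(r)\le ur$ on $[0,m_+]$, it follows that
$$
R_0(\lambda+Ku)\le R(\lambda)\le R_0(\lambda-Ku),\qquad\lambda>Ku .
$$
Integrate over $[2Ku,\,v+2Ku]$. Moving the endpoints of the resulting integrals costs at most a constant times $Ku\{R(0)+R_0(u)\}=O_P(1)$. Hence
$$
D_n=2\int_u^vR_0(\lambda)\,d\lambda+O_P(1).
$$

**Step 3: the Poisson representation.** This step is in the spirit of the analysis of global statistics of the concave majorant in [Gr, GP]. With the notation of (T4), $R_0(\lambda)=\sum_il_i(y_i-\lambda)^+$. Writing $\chi_i=l_iy_i^2$, we get
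$$
2\int_u^vR_0\,d\lambda=\sum_i\chi_i\Big\{\big((1-u/y_i)^+\big)^2-\big((1-v/y_i)^+\big)^2\Big\}.
$$
For every $w>0$,
$$
\int_0^\infty\Big|\big((1-w/y)^+\big)^2-1\{y>w\}\Big|\,\frac{dy}y=\frac32 .
$$
The sum therefore differs from $\sum_i\chi_i1\{u<y_i\le v\}$ by a variable of mean absolute value at most $3$.

The number of slopes in $(u,v]$ is Poisson with mean $\log(v/u)=\Delta$. This proves the representation. The compound Poisson sum has mean $\Delta$ and variance $3\Delta$, and it is asymptotically normal as $\Delta\to\infty$. The remaining assertions follow. ∎

## References

* [Ba] M. Banerjee, Likelihood based inference for monotone response models. *Ann. Statist.* 35 (2007).
* [BW] M. Banerjee and J. A. Wellner, Likelihood ratio tests for monotone functions. *Ann. Statist.* 29 (2001).
* [BP] P. Batlle, P. Patil, M. Stanley, H. Owhadi and M. Kuusela, Optimization-based frequentist confidence intervals for functionals in constrained inverse problems: Resolving the Burrus conjecture. arXiv:2310.02461.
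* [Bo] C. Borell, The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30 (1975).
* [Ca] E. Cator, Adaptivity and optimality of the monotone least-squares estimator. *Bernoulli* 17 (2011). See also arXiv:0805.1855.
* [CJN] M. D. Cattaneo, M. Jansson and K. Nagasawa, Bootstrap-assisted inference for generalized Grenander-type estimators. *Ann. Statist.* 52 (2024).
* [DHZ] H. Deng, Q. Han and C.-H. Zhang, Confidence intervals for multiple isotonic regression and other monotone models. *Ann. Statist.* 49 (2021). arXiv:2001.07064.
* [DS] J.-D. Deuschel and D. W. Stroock, *Large Deviations*. Academic Press, 1989.
* [Do] C. R. Doss, Doubly robust pointwise confidence intervals for a monotonic continuous treatment effect curve. arXiv:2508.08415.
* [Gr] P. Groeneboom, The concave majorant of Brownian motion. *Ann. Probab.* 11 (1983).
* [GJ] P. Groeneboom and G. Jongbloed, Nonparametric confidence intervals for monotone functions. *Ann. Statist.* 43 (2015). arXiv:1407.3491.
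* [GP] P. Groeneboom and R. Pyke, Asymptotic normality of statistics based on the convex minorants of empirical distribution functions. *Ann. Probab.* 11 (1983).
* [HK] Q. Han and K. Kato, Berry–Esseen bounds for Chernoff-type non-standard asymptotics in isotonic regression. *Ann. Appl. Probab.* 32 (2022). arXiv:1910.09662.
* [KBW] A. K. Kuchibhotla, S. Balakrishnan and L. Wasserman, The HulC: confidence regions from convex hulls. *J. R. Stat. Soc. B* 86 (2024).
* [MSK] S. Mallick, S. Sarkar and A. K. Kuchibhotla, Generalized asymptotic limit theory and inference for isotonic regression. arXiv:2310.20058.
* [MZ] D. M. Mason and W. R. van Zwet, A refinement of the KMT inequality for the uniform empirical process. *Ann. Probab.* 15 (1987).
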